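\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainrestated}{Theorem~\ref{thm:main} (restated)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Hn}{\mathbb{H}}
\newcommand{\Pn}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
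\newcommand{\ld}{\lambda^{\downarrow}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}

\title{Linearization of Matrix Geometric Means\\ and the Solution of Their Horn Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a multivariable matrix geometric mean with weights $w_j$, for
instance the Karcher or the Ando--Li--Mathias mean. We prove that
\[
  \log G(A_1,\dots,A_m)=\sum_{j=1}^m w_j\,U_j(\log A_j)U_j^*,
\]
where the unitaries $U_j$ depend real-analytically on the inputs and
$(A_j)_j\mapsto(U_jA_jU_j^*)_j$ is a global diffeomorphism. Thus all geometric
means of the same weight agree up to an isospectral change of variables. It
follows that Horn's inequalities are necessary and sufficient for a vector to be
the spectrum of a geometric mean of matrices with given spectra. The
linearization also holds for the Cartan barycenter of every symmetric space of
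noncompact type. The arithmetic and harmonic means are the only other operator
means with a formula of this kind. For the Lim--P\'alfia power means we obtain
one-sided analogues, which extend Tomamichel's weak log-majorization to all
Horn tuples.
\end{abstract}

\paragraph{Use of artificial intelligence.}
This paper was written by an AI model. Its proofs have not been formalized.

\section{Introduction}

Fix $m\ge2$ and a positive probability vector $\bw=(w_j)_{j=1}^m$. The scalar
power means
\[
 p_r(\bw;\mathbf a):=\Bigl(\sum_{j=1}^m w_ja_j^r\Bigr)^{1/r},\qquad
 p_0(\bw;\mathbf a):=\prod_{j=1}^m a_j^{w_j}
\]
are arithmetic means in the coordinates $x^r$ and $\log x$. For matrices, the
logarithmic coordinate gives the Log--Euclidean mean
$L(\bA):=\exp(\sum_jw_j\log A_j)$. This mean is neither monotone nor invariant
under congruences. Geometric means that have both properties are usually defined
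through nonlinear equations or limiting procedures, and for $m\ge3$ there are
many of them. We treat them all at once.

Write $\Pn_n\subset\Hn_n\subset\M_n$ for the positive definite, the Hermitian and
all complex $n\times n$ matrices. Operations on tuples $\bA=(A_j)_{j=1}^m$ act
entry by entry.

\begin{definition}[Operator means and geometric means]\label{def:means}
An \emph{operator mean} is a sequence of maps $G:\Pn_n^m\to\Pn_n$, $n\ge1$, such
that
\begin{enumerate}[label=(M\arabic*),leftmargin=3.2em,itemsep=0pt]
\item $G(\bA)\le G(\mathbf B)$ whenever $A_j\le B_j$ for all $j$;
\item $G(S\bA S^*)=SG(\bA)S^*$ for every invertible $S$;
\item $G(\bA\oplus\mathbf B)=G(\bA)\oplus G(\mathbf B)$ and $G(I,\dots,I)=I$.
\end{enumerate}
It is a \emph{geometric mean of weight $\bw$} if in addition
\begin{enumerate}[label=(M\arabic*),leftmargin=3.2em,start=4]
\item $\det G(\bA)=\prod_j(\det A_j)^{w_j}$.
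\end{enumerate}
\end{definition}

The basic geometric mean is $A\#_tB=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2}$. The four
properties pass to compositions and limits. They therefore hold for the means of
Ando, Li and Mathias \cite{ALM} and of Bini, Meini and Poloni \cite{BMP}, and for
the weighted means of \cite{LLL}. The most studied example is the Karcher mean
$\Lambda(\bw;\bA)$, the unique solution $X\in\Pn_n$ of
\begin{equation}\label{eq:karcher}
  \sum_{j=1}^m w_j\log\bigl(X^{-1/2}A_jX^{-1/2}\bigr)=0 .
\end{equation}
Its monotonicity is a theorem of Lawson and Lim \cite{LawsonLim}. It is the limit
at $r=0$ of the power means $P_r$ of Lim and P\'alfia \cite{LimPalfia}. For
$0<r\le1$, the matrix $P_r(\bw;\bA)$ is the unique solution of
$X=\sum_jw_j\,X\#_rA_j$ in $\Pn_n$, and $P_{-r}(\bw;\bA):=P_r(\bw;\bA^{-1})^{-1}$.
Each $P_r$ is an operator mean.

What do the spectra of the inputs tell us about the spectrum of the mean? For the
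arithmetic mean this is Horn's problem, solved by Klyachko \cite{Klyachko} and
Knutson and Tao \cite{KnutsonTao}. For the other means, most answers have been
majorizations. Let $\ld_i$ denote the $i$-th largest eigenvalue. The spectrum of
the Karcher mean is log-majorized by $(p_0(\bw;\ld_i(\bA)))_i$; see
\cite{AndoHiai,BourinHiai}. For $P_r$, the corresponding comparison with $p_r$ is
a weak majorization if $r>0$, by Hiai and Lim \cite{HiaiLim}, and a weak
log-majorization if $r<0$, by Tomamichel \cite{Tomamichel}. Recently Zhou
\cite{Zhou} showed that the Karcher mean satisfies the multiplicative form of all
of Horn's inequalities.

These are necessary conditions. To our knowledge, the question of which spectra
actually occur has been settled only for two matrices with equal weights. There
$X=A\#_{1/2}B$ is equivalent to $B=XA^{-1}X$, and Klyachko's theorem on singular
values of products applies \cite{KlyachkoWalks}. The resulting exponential
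formulas are studied in \cite{So,KimLim,GanLiuTam}. We settle the question for
every geometric mean, by showing that the mean is linear in suitable coordinates.

\begin{theorem}\label{thm:main}
Let $G$ be a geometric mean of weight $\bw$. For every $n$ there are
real-analytic maps $U_1,\dots,U_m:\Pn_n^m\to\mathrm U(n)$ such that
\[
  \Psi(\bA):=\bigl(U_j(\bA)A_jU_j(\bA)^*\bigr)_{j=1}^m
\]
is a real-analytic diffeomorphism of $\Pn_n^m$ and $G=L\circ\Psi$, that is,
\begin{equation}\label{eq:main}
  \log G(\bA)=\sum_{j=1}^m w_j\,U_j(\bA)(\log A_j)U_j(\bA)^* .
\end{equation}
Moreover, $U_j(V\bA V^*)=VU_j(\bA)V^*$ for every unitary $V$.
\end{theorem}

By the last assertion, $U_j(\bA)$ lies in the algebra generated by the inputs, so
$\Psi$ fixes commuting tuples. Any two geometric means of the same weight are
related by $G'=G\circ\Psi^{-1}\circ\Psi'$. For example, the Ando--Li--Mathias mean
is the Karcher mean composed with an isospectral diffeomorphism.

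To state the spectral consequence, attach to a set
$\{i_1<\dots<i_k\}\subset\{1,\dots,n\}$ the Schur function of the partition
$(i_k-k,\dots,i_1-1)$. A tuple $(I_1,\dots,I_m;I_0)$ of such sets, all of the same
size $1\le k\le n$, is a \emph{Horn tuple} if the Schur function of $I_0$ occurs
in the product of those of $I_1,\dots,I_m$. We write
$I_j=\{i_{j,1}<\dots<i_{j,k}\}$.

\begin{corollary}[Horn's problem for geometric means]\label{cor:horn}
Let $G$ be a geometric mean of weight $\bw$, let
$a_1,\dots,a_m\in(0,\infty)^n$ be decreasing vectors, and let $X\in\Pn_n$. There
exists $\bA\in\Pn_n^m$ with $\ld(A_j)=a_j$ for all $j$ and $G(\bA)=X$ if and only
if
\begin{equation}\label{eq:horn}
  \prod_{i\in I_0}\ld_i(X)\le\prod_{j=1}^m\prod_{i\in I_j}a_{j,i}^{\,w_j}
\end{equation}
for every Horn tuple, with equality for $k=n$. In that case the set of all such
$\bA$ is connected.
\end{corollary}

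The possible spectra of $\log G$ thus fill a convex polytope that does not depend
on the choice of geometric mean. The necessity of \eqref{eq:horn} for the Karcher
mean is Zhou's result. It amounts to the existence, for each $\bA$, of some
unitaries satisfying \eqref{eq:main}. Sufficiency and connectedness are new, and
they come from the fact that $\Psi$ is a diffeomorphism.

For the Karcher mean, the construction respects every totally geodesic
submanifold through $I$. Recall that a \emph{Lie triple system} is a real subspace
$\fp\subset\Hn_n$ with $[[\fp,\fp],\fp]\subset\fp$. The real span
$\fk:=[\fp,\fp]$ is then the Lie algebra of a connected subgroup
$\mathsf K\subset\mathrm U(n)$.

\begin{theorem}[Cartan barycenters]\label{thm:symmetric}
Let $G$ be the Karcher mean. The maps in Theorem~\ref{thm:main} can be chosen so
that, for every Lie triple system $\fp$, each $U_j$ maps $(\exp\fp)^m$ into
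$\mathsf K$ and $\Psi$ restricts to a diffeomorphism of $(\exp\fp)^m$.
\end{theorem}

Real symmetric matrices are the case $\mathsf K=\mathrm{SO}(n)$. Through the
adjoint representation, every Riemannian symmetric space of noncompact type has
the form $\exp\fp$, and its barycenter is the Karcher mean. So in such a space the
barycenters of points taken from $m$ given $\mathsf K$-orbits form exactly the
exponential of the weighted sum of the corresponding orbits in $\fp$.

Theorem~\ref{thm:main} has a converse.

\begin{theorem}[Linearizable means]\label{thm:converse}
For an operator mean $G$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item There is a continuous strictly monotone $f:(0,\infty)\to\mathbb R$ such that
every tuple $\bA$, of every size, admits unitaries $U_j$ with
$f(G(\bA))=\sum_jw_jU_jf(A_j)U_j^*$.
\item $G$ is the arithmetic mean, the harmonic mean or a geometric mean, with
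weight $\bw$.
\end{enumerate}
\end{theorem}

In the Lim--P\'alfia family, an exact formula therefore exists precisely at the
orders $-1$, $0$ and $1$. For the remaining orders we do not determine the set of
spectra, but we prove the following one-sided statements.

\begin{proposition}[Power means]\label{prop:power}
Let $\bA\in\Pn_n^m$ and $0<|r|\le1$. There are unitaries $U_j$ with
\begin{equation}\label{eq:power-orbit}
  P_r(\bw;\bA)^r\le\sum_{j=1}^m w_jU_jA_j^rU_j^* .
\end{equation}
If $r<0$, then also, for every Horn tuple,
\begin{equation}\label{eq:power-horn}
  \prod_{i\in I_0}\ld_i\bigl(P_r(\bw;\bA)\bigr)
  \le\prod_{l=1}^k p_r\Bigl(\bw;\bigl(\ld_{i_{j,l}}(A_j)\bigr)_{j=1}^m\Bigr).
\end{equation}
\end{proposition}

The choice $I_0=\dots=I_m=\{1,\dots,k\}$ in \eqref{eq:power-horn} is the main
theorem of \cite{Tomamichel}, whose case $k=n$ we use in the proof. As $r\to0$,
the family \eqref{eq:power-horn} becomes the family \eqref{eq:horn}.

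The proof of Theorem~\ref{thm:main} has three steps. First, the derivative of a
geometric mean is made of positive trace-preserving maps, and Kadison's inequality
turns this into a commutator estimate. Second, we apply that estimate in dimension
$2n$. This shows that, along unitary orbits, the derivatives of $\log G$ and
$\log L$ differ by an invertible analytic factor, even where they drop rank.
Third, we use the inverse of this factor to define an isospectral flow that
carries $G$ to $L$.

The last step is Moser's deformation method \cite{Moser}. It was applied to
products of exponentials, locally by Kashiwara and Vergne \cite{KV} and Rouvi\`ere
\cite{Rouviere}, and globally, through Poisson geometry, by Alekseev, Meinrenken
and Woodward \cite{AMW}. We have no symplectic form at our disposal, and
monotonicity supplies the nondegeneracy instead. The use of $2\times2$ block
matrices in the second step is borrowed from free function theory \cite{KVV}.

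\section{Preliminaries}\label{sec:prelim}

Theorem~\ref{thm:main} rests on the first two facts below. The third is needed
only for Corollary~\ref{cor:horn} and Proposition~\ref{prop:power}.

\subsection{Automatic analyticity}

\begin{fact}[Noncommutative L\"owner theorem]\label{fact:analytic}
A sequence of maps $G:\Pn_n^m\to\Hn_n$ that is monotone, respects direct sums and
commutes with unitary conjugations is real-analytic for every $n$. See Pascoe
\cite[Theorem~1.2]{Pascoe} and Pascoe and Tully-Doyle \cite[Section~3]{PTD}.
\end{fact}

The definition of a free function in \cite{PTD} asks that $G$ respect all
similarities between Hermitian tuples. This follows from unitary invariance.
Indeed, if $\bA$ and $S^{-1}\bA S$ are Hermitian, then $SS^*$ commutes with all
$A_j$, hence with $G(\bA)$, and $S$ may be replaced by its unitary polar factor.

\subsection{Kadison's inequality}

\begin{fact}[Kadison \cite{Kadison}]\label{fact:kadison}
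If $T:\M_n\to\M_n$ is linear, positive and unital, then $T(Y)^2\le T(Y^2)$ for all
$Y\in\Hn_n$.
\end{fact}

\subsection{Horn's inequalities}

\begin{fact}\label{fact:horn}
Let $B_0,B_1,\dots,B_m\in\Hn_n$, and consider the inequalities
\begin{equation}\label{eq:additive-horn}
  \sum_{i\in I_0}\ld_i(B_0)\le\sum_{j=1}^m\sum_{i\in I_j}\ld_i(B_j)
  \qquad\text{for all Horn tuples.}
\end{equation}
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item They hold if and only if $B_0\le\sum_{j\ge1}U_jB_jU_j^*$ for some unitaries
$U_j$ \cite{FultonMajorized}.
\item They hold with equality for $k=n$ if and only if
$B_0=\sum_{j\ge1}U_jB_jU_j^*$ for some unitaries $U_j$
\cite{Klyachko,KnutsonTao,FultonSurvey}. The tuples $(U_jB_jU_j^*)_{j\ge1}$ with
sum $B_0$ form a fibre of a moment map on a compact connected manifold, and hence
a connected set \cite{LMTW}.
\item For arbitrary $B_0,\dots,B_m$ and every Horn tuple there is an isometry
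$V:\mathbb C^k\to\mathbb C^n$ such that, for $1\le l\le k$ and $1\le j\le m$,
\[
 \ld_l(V^*B_0V)\ge\ld_{i_{0,l}}(B_0),\qquad
 \ld_l(V^*B_jV)\le\ld_{i_{j,l}}(B_j).
\]
\end{enumerate}
\end{fact}

In (c), the range of $V$ is a common point of the Schubert varieties attached to
the eigenflags, and the bounds are the minimax principle; see \cite{FultonSurvey}
and \cite[Section~III]{Zhou}.

\section{A commutator inequality for geometric means}\label{sec:commutator}

In Sections~\ref{sec:commutator}--\ref{sec:main-proof}, $G$ is a geometric mean of
weight $\bw$. We pass to logarithms and put
\[
  \Phi(\bH):=\log G\bigl(e^{H_1},\dots,e^{H_m}\bigr),\qquad\bH\in\Hn_n^m .
\]
By Fact~\ref{fact:analytic}, $\Phi$ is real-analytic. It respects direct sums and
unitary conjugations, $\Phi(0)=0$, and $\Tr\Phi(\bH)=\sum_jw_j\Tr H_j$.

Matrices carry the inner product $\langle S,T\rangle=\Tr S^*T$, and tuples carry
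$\langle\bu,\bv\rangle=\sum_jw_j\langle u_j,v_j\rangle$. The norms $\|\cdot\|$ and
the adjoints of linear maps refer to these inner products. The operator norm of a
matrix is $\|\cdot\|_\infty$. Define real-linear maps
$\iota,\Gamma_\bH:\Hn_n\to\Hn_n^m$ and $J_\bH:\Hn_n^m\to\Hn_n^m$ by
\[
  \iota K:=(K,\dots,K),\qquad
  \Gamma_\bH:=D\Phi(\bH)^*,\qquad
  J_\bH\bv:=\bigl(\ii[H_j,v_j]\bigr)_{j=1}^m .
\]
Then $\iota^*\bv=\sum_jw_jv_j$ and $J_\bH^*=-J_\bH$. The range of $J_\bH$ is the
tangent space at $\bH$ to the product of the unitary orbits of the $H_j$.

Given $\bH$, write $H_0:=\Phi(\bH)$ and $h_j:=[H_j,\,\cdot\,]$ for $0\le j\le m$.
Each $h_j$ is a self-adjoint operator on $\M_n$, and even real functions of $h_j$
preserve $\Hn_n$. Let
\[
  \sigma(x):=\frac{\sinh(x/2)}{x/2},\qquad\sigma(0):=1 .
\]
Sums over $j$ run from $1$ to $m$. The first lemma records what the axioms say
about the derivative.

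\begin{lemma}[The derivative of a geometric mean]\label{lem:derivative}
Let $\bH\in\Hn_n^m$ and $K\in\Hn_n$. Put $Y:=\sigma(h_0)^{-1}K$ and
$Y_j:=\sigma(h_j)^{-1}(\Gamma_\bH K)_j$. Then
\begin{align}
  \sum_jw_j\,e^{\pm h_j/2}\,Y_j&=e^{\pm h_0/2}\,Y,\label{eq:balance}\\
  \sum_jw_j\|Y_j\|^2&\le\|Y\|^2.\label{eq:contraction}
\end{align}
\end{lemma}

\begin{proof}
Let $A_j=e^{H_j}$ and $X=G(\bA)=e^{H_0}$. Define complex-linear maps
$T_j:\M_n\to\M_n$ by requiring that, for $\bv\in\Hn_n^m$,
\[
  DG(\bA)\bigl[(A_j^{1/2}v_jA_j^{1/2})_j\bigr]
  =X^{1/2}\Bigl(\sum_jw_jT_jv_j\Bigr)X^{1/2}.
\]
By (M1), each $T_j$ is positive. Differentiating the logarithm of (M4) gives
$\sum_jw_j\Tr T_jv_j=\sum_jw_j\Tr v_j$. So each $T_j$ preserves the trace, and
$T_j^*$ is positive and unital.

The derivative of the exponential at $H_j$ in the direction $v$ is
\[
 \int_0^1e^{tH_j}ve^{(1-t)H_j}\,dt=e^{H_j/2}\bigl(\sigma(h_j)v\bigr)e^{H_j/2}
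 \qquad(0\le j\le m).
\]
The chain rule gives $\sigma(h_0)D\Phi(\bH)[\bv]=\sum_jw_jT_j\sigma(h_j)v_j$.
Taking adjoints, we find $Y_j=T_j^*Y$.

Now differentiate (M2) along the congruences by $I+\eps S$, where $S\in\M_n$ and
$\eps$ is real. Since
$A_j^{-1/2}(SA_j+A_jS^*)A_j^{-1/2}=e^{-h_j/2}S+e^{h_j/2}S^*$, the result is
\[
  \sum_jw_jT_j\bigl(e^{-h_j/2}S+e^{h_j/2}S^*\bigr)=e^{-h_0/2}S+e^{h_0/2}S^* .
\]
The parts that are linear and conjugate-linear in $S$ agree separately, so
$\sum_jw_jT_je^{\pm h_j/2}=e^{\pm h_0/2}$. The adjoint of this identity, applied
to $Y$, is \eqref{eq:balance}. The identity itself, applied to $I$, gives
$\sum_jw_jT_j(I)=I$. Hence, by Fact~\ref{fact:kadison},
\[
  \sum_jw_j\Tr Y_j^2\le\sum_jw_j\Tr T_j^*(Y^2)
  =\sum_jw_j\Tr\bigl(T_j(I)Y^2\bigr)=\Tr Y^2.\qedhere
\]
\end{proof}

Up to sign, $J_\bH\Gamma_\bH K$ is the gradient of $\Tr K\Phi$ with respect to
unitary conjugations of the inputs. The next estimate says that it can be small
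only when $K$ almost commutes with every input.

\begin{proposition}[Commutator inequality]\label{prop:commutator}
Let $\bH\in\Hn_n^m$ and $\rho:=\max_{1\le j\le m}\|H_j\|_\infty$. For every
$K\in\Hn_n$,
\begin{equation}\label{eq:commutator}
  \|J_\bH\,\iota K\|\le(1+5\rho)\,\|J_\bH\Gamma_\bH K\| .
\end{equation}
\end{proposition}

\begin{proof}
With $Y$ and $Y_j$ as in Lemma~\ref{lem:derivative}, put
\[
  b_j:=h_j(\Gamma_\bH K)_j=2\sinh(h_j/2)Y_j,\qquad
  \beta:=\|(b_j)_j\|,\qquad
  \delta:=\|(Y_j-Y)_j\| .
\]
Thus $\beta=\|J_\bH\Gamma_\bH K\|$. The sum and the difference of the two
identities \eqref{eq:balance} give
\begin{equation}\label{eq:cosh-sinh}
  \sum_jw_j\cosh(h_j/2)Y_j=\cosh(h_0/2)Y,\qquad\sum_jw_jb_j=h_0K .
\end{equation}

We first bound $\delta$. Using \eqref{eq:contraction}, the inequality $\cosh\ge1$,
and \eqref{eq:cosh-sinh},
\begin{align*}
 \delta^2
 &\le2\|Y\|^2-2\sum_jw_j\langle Y_j,Y\rangle
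  \le2\langle\cosh(h_0/2)Y,Y\rangle-2\sum_jw_j\langle Y_j,Y\rangle\\
 &=2\sum_jw_j\bigl\langle(\cosh(h_j/2)-1)Y_j,Y\bigr\rangle
  =\sum_jw_j\bigl\langle b_j,\tanh(h_j/4)Y\bigr\rangle .
\end{align*}
The last step uses $\cosh(x/2)-1=\sinh(x/2)\tanh(x/4)$. Since
$|\tanh(x/4)|\le\min\{1,|2\sinh(x/2)|\}$, writing $Y=Y_j+(Y-Y_j)$ gives
\[
  \|\tanh(h_j/4)Y\|\le\|b_j\|+\|Y-Y_j\| .
\]
By the Cauchy--Schwarz inequality, $\delta^2\le\beta(\beta+\delta)$, and therefore
$\delta\le2\beta$.

Next, $1\le\sigma(x)\le e^{|x|/2}$ implies $0\le1-\sigma(x)^{-1}\le|x|/2$. With the
second identity in \eqref{eq:cosh-sinh}, this gives
$\|K-Y\|\le\frac12\|h_0K\|\le\beta/2$.

Finally, write $h_jK=h_jY_j+h_j(Y-Y_j)+h_j(K-Y)$. We have
$\|h_jY_j\|\le\|b_j\|$ because $|x|\le|2\sinh(x/2)|$, and the operator $h_j$ has
norm at most $2\rho$. Hence
\[
  \|J_\bH\iota K\|=\|(h_jK)_j\|
  \le\beta+2\rho\,(2\beta+\beta/2)=(1+5\rho)\beta.\qedhere
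\]
\end{proof}

\section{Factorization of the derivative}\label{sec:factorization}

The rank of $J_\bH\iota$ drops when the $H_j$ acquire a common invariant subspace.
For this reason the estimate \eqref{eq:commutator} in a single dimension does not
directly produce a smooth vector field. We now double the dimension and turn the
estimate into an exact factorization.

The properties of $\Phi$ give, for unitary $U$,
\begin{align}
  \Gamma_{U\bH U^*}(UKU^*)&=U(\Gamma_\bH K)U^*,\label{eq:G-unitary}\\
  \Gamma_{\bH'\oplus\bH}(K'\oplus K)&=\Gamma_{\bH'}K'\oplus\Gamma_\bH K,
  \label{eq:G-sum}\\
  \Gamma_\bH I&=\iota I.\label{eq:G-unit}
\end{align}
For \eqref{eq:G-sum}, note that the left side is block diagonal by
\eqref{eq:G-unitary} with $U=I\oplus(-I)$. It is then determined by its inner
products with block diagonal tuples, and on these $\Phi$ splits as a direct sum.
Equation \eqref{eq:G-unit} is the derivative of
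$\Tr\Phi(\bH)=\sum_jw_j\Tr H_j$.

For $S\in\M_n$ put
$\widehat S:=\left[\begin{smallmatrix}0&S\\S^*&0\end{smallmatrix}\right]\in\Hn_{2n}$.
Let $\bH',\bH\in\Hn_n^m$. Conjugation by $I\oplus(-I)$ fixes $\bH'\oplus\bH$ and
changes the sign of $\widehat S$. By \eqref{eq:G-unitary}, the entries of
$\Gamma_{\bH'\oplus\bH}\widehat S$ have zero diagonal blocks. So there is a unique
tuple $\gamma=\gamma(\bH',\bH;S)\in\M_n^m$ with
\[
  \Gamma_{\bH'\oplus\bH}\,\widehat S=(\widehat{\gamma_j})_{j=1}^m .
\]
It is real-analytic in $(\bH',\bH)$ and real-linear in $S$.

\begin{lemma}[Off-diagonal blocks]\label{lem:gamma}
The map $\gamma$ is complex-linear in $S$. For unitary $U$ and Hermitian $K$,
\begin{align}
 \gamma(U\bH'U^*,\bH;US)&=U\gamma(\bH',\bH;S),\label{eq:g-left}\\
 \gamma(\bH,\bH';S^*)&=\gamma(\bH',\bH;S)^*,\label{eq:g-swap}\\
 \gamma(\bH,\bH;K)&=\Gamma_\bH K.\label{eq:g-diagonal}
\end{align}
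In particular, $\gamma(\bH,\bH;I)=\iota I$.
\end{lemma}

\begin{proof}
Equations \eqref{eq:g-left} and \eqref{eq:g-swap} are \eqref{eq:G-unitary} for the
unitaries $U\oplus I$ and $\widehat I$. Taking $U=\ii I$ in \eqref{eq:g-left} gives
complex linearity. Conjugation by
$\frac1{\sqrt2}\left[\begin{smallmatrix}I&I\\I&-I\end{smallmatrix}\right]$ fixes
$\bH\oplus\bH$ and sends $K\oplus(-K)$ to $\widehat K$ for every Hermitian $K$.
Hence \eqref{eq:g-diagonal} follows from \eqref{eq:G-unitary} and
\eqref{eq:G-sum}. The last assertion is then \eqref{eq:G-unit}.
\end{proof}

For $\bu\in\Hn_n^m$ define
\begin{equation}\label{eq:N}
  N_\bH\bu:=-\ii\,\frac{d}{d\eps}\Big|_{\eps=0}\gamma(\bH+\eps\bu,\bH;I).
\end{equation}
The map $N_\bH$ is real-linear and depends real-analytically on $\bH$. By
\eqref{eq:G-unitary} for $V\oplus V$, it satisfies
$N_{V\bH V^*}(V\bu V^*)=V(N_\bH\bu)V^*$ for unitary $V$.

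\begin{proposition}[Factorization]\label{prop:factorization}
For every $\bH\in\Hn_n^m$, the map $N_\bH$ sends $\Hn_n^m$ into itself,
\begin{equation}\label{eq:factorization}
  D\Phi(\bH)=\iota^*\bigl(1-J_\bH N_\bH^*\bigr),
\end{equation}
and the operator $1-N_\bH^*J_\bH$ on $\Hn_n^m$ is invertible.
\end{proposition}

\begin{proof}
Differentiate the identity $\gamma(\bH+\eps\bu,\bH+\eps\bu;I)=\iota I$ at
$\eps=0$. The first argument contributes $\ii N_\bH\bu$. By \eqref{eq:g-swap}, the
second contributes $-\ii(N_\bH\bu)^*$. The sum is zero, so $N_\bH\bu$ is a
Hermitian tuple.

Let $K\in\Hn_n$ and $U_\eps:=e^{-\ii\eps K}$. The derivative of
$U_\eps\bH U_\eps^*$ at $\eps=0$ is $J_\bH\iota K$. By \eqref{eq:g-left},
\[
  \gamma(U_\eps\bH U_\eps^*,\bH;U_\eps)=(U_\eps,\dots,U_\eps).
\]
We differentiate this at $\eps=0$, using complex linearity and
\eqref{eq:g-diagonal}, and obtain
$\ii N_\bH J_\bH\iota K-\ii\,\Gamma_\bH K=-\ii\,\iota K$. Thus
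$\Gamma_\bH=(1+N_\bH J_\bH)\iota$, and the adjoint of this equation is
\eqref{eq:factorization}.

For invertibility, fix $\bu\in\Hn_n^m$. We apply
Proposition~\ref{prop:commutator} in dimension $2n$ to the tuple
$\bH_\eps:=(\bH+\eps\bu)\oplus\bH$ and the matrix $K=\widehat I$. For any
$S_1,\dots,S_m\in\M_n$,
\[
  J_{\bH_\eps}(\widehat{S_j})_j=(\widehat{R_j})_j,\qquad
  R_j=\ii\bigl([H_j,S_j]+\eps u_jS_j\bigr).
\]
On the left of \eqref{eq:commutator} we have $S_j=I$, so $R_j=\ii\eps u_j$. On the
right we have
\[
  S_j=\gamma_j(\bH+\eps\bu,\bH;I)=I+\ii\eps(N_\bH\bu)_j+O(\eps^2),
\]
so $R_j=\ii\eps\,(\bu+J_\bH N_\bH\bu)_j+O(\eps^2)$. Divide \eqref{eq:commutator}
by $\sqrt2\,|\eps|$ and let $\eps\to0$. With $\rho=\max_j\|H_j\|_\infty$, this
gives
\[
  \|\bu\|\le(1+5\rho)\,\|(1+J_\bH N_\bH)\bu\| .
\]
Hence $1+J_\bH N_\bH$ is injective on the finite-dimensional space $\Hn_n^m$. It is
therefore invertible, and so is its adjoint $1-N_\bH^*J_\bH$.
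\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

We join $\Phi$ to the linear map $\iota^*$ by rescaling. For $s\in\mathbb R$ put
\[
  \Phi_s(\bH):=\int_0^1D\Phi(ts\bH)[\bH]\,dt .
\]
This is real-analytic in $(s,\bH)$ and equals $s^{-1}\Phi(s\bH)$ for $s\ne0$. Thus
$\Phi_1=\Phi$, and $D\Phi_s(\bH)=D\Phi(s\bH)$ for all $s$. By
\eqref{eq:factorization}, $\Phi_0=\iota^*$. In terms of the mean,
$\exp\Phi_s(\log\bA)=G(\bA^s)^{1/s}$ is the path that appears in the Ando--Hiai
log-majorization \cite{AndoHiai}. The next lemma shows that a change of $s$ can be
compensated by rotating the inputs.

\begin{lemma}[The vector field]\label{lem:field}
There is a real-analytic map $(s,\bH)\mapsto Z_s(\bH)$ from
$\mathbb R\times\Hn_n^m$ to $\Hn_n^m$, commuting with unitary conjugations, such
that
\begin{equation}\label{eq:moser}
  \partial_s\Phi_s(\bH)+D\Phi_s(\bH)\bigl[J_\bH Z_s(\bH)\bigr]=0 .
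\end{equation}
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{eq:Z}
  W_s(\bH):=\partial_s\int_0^1ts\,N_{ts\bH}^*\bH\,dt,\qquad
  Z_s(\bH):=\bigl(1-N_{s\bH}^*J_{s\bH}\bigr)^{-1}W_s(\bH).
\end{equation}
The inverse exists everywhere by Proposition~\ref{prop:factorization}. Both maps
are real-analytic and commute with unitary conjugations. Since
$J_{ts\bH}=tsJ_\bH$, equation \eqref{eq:factorization} gives
\[
  \Phi_s(\bH)=\iota^*\bH-\iota^*J_\bH\int_0^1ts\,N_{ts\bH}^*\bH\,dt ,
\]
so that $\partial_s\Phi_s(\bH)=-\iota^*J_\bH W_s(\bH)$. The same equation gives
\[
  D\Phi_s(\bH)J_\bH=\iota^*\bigl(1-sJ_\bH N_{s\bH}^*\bigr)J_\bH
  =\iota^*J_\bH\bigl(1-N_{s\bH}^*J_{s\bH}\bigr).
\]
Applied to $Z_s(\bH)$, this operator yields $\iota^*J_\bH W_s(\bH)$, which proves
\eqref{eq:moser}.
\end{proof}

\begin{mainrestated}
Let $G$ be a geometric mean of weight $\bw$. There are real-analytic maps
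$U_j:\Pn_n^m\to\mathrm U(n)$, commuting with unitary conjugations, such that
$\Psi(\bA)=(U_j(\bA)A_jU_j(\bA)^*)_j$ is a real-analytic diffeomorphism of
$\Pn_n^m$ and $G=L\circ\Psi$.
\end{mainrestated}

\begin{proof}
Consider the differential equations
\begin{equation}\label{eq:flow}
  \dot\bH(s)=J_{\bH(s)}Z_s(\bH(s)),\qquad
  \dot Q_j(s)=-\ii\,Z_s(\bH(s))_j\,Q_j(s),
\end{equation}
started at an arbitrary time $s_0$ with $Q_j(s_0)=I$. Since $Z_s$ has Hermitian
entries, each $Q_j(s)$ is unitary. Abbreviating $Z_j=Z_s(\bH(s))_j$, we have
\[
  \frac{d}{ds}\,Q_j^*H_jQ_j
  =Q_j^*\bigl(\ii Z_jH_j+\ii[H_j,Z_j]-\ii H_jZ_j\bigr)Q_j=0 .
\]
Hence $H_j(s)=Q_j(s)H_j(s_0)Q_j(s)^*$. Every solution stays in a compact set, and
so it exists for all real $s$. Because the system is real-analytic, its solutions
depend real-analytically on the initial data. The map
$\Theta:\bH(1)\mapsto\bH(0)$ is therefore a real-analytic diffeomorphism of
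$\Hn_n^m$, whose inverse is the flow from time $0$ to time $1$.

By \eqref{eq:moser}, $\Phi_s(\bH(s))$ does not depend on $s$. Given $\bA$, take
$s_0=1$ and $\bH(1)=\log\bA$, and set $U_j(\bA):=Q_j(0)$. Then
$\Psi=\exp\circ\,\Theta\circ\log$ is a real-analytic diffeomorphism, and
\[
  \log G(\bA)=\Phi_1(\bH(1))=\Phi_0(\bH(0))
  =\sum_jw_j\,U_j(\bA)(\log A_j)U_j(\bA)^* .
\]
Finally, conjugation by a fixed unitary $V$ maps solutions of \eqref{eq:flow} to
solutions. By uniqueness, $U_j(V\bA V^*)=VU_j(\bA)V^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:horn}]
The map $\Psi$ is a homeomorphism and preserves the spectrum of each entry. So
$\bA\mapsto(w_j\log\Psi(\bA)_j)_j$ is a homeomorphism from
$\{\bA:\ld(A_j)=a_j,\ G(\bA)=X\}$ onto
\[
  \Bigl\{\mathbf B\in\Hn_n^m:\ \ld(B_j)=w_j\log a_j,\quad
  \sum_jB_j=\log X\Bigr\}.
\]
Both assertions now follow from Fact~\ref{fact:horn}(b).
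\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
We show that the maps just constructed have the stated property. For small $x$ and
$y$, the symmetric Baker--Campbell--Hausdorff formula reads
\[
  \log\bigl(e^{-x/2}e^ye^{-x/2}\bigr)=y-x+\sum_{d=3,5,\dots}c_d(x,y),
\]
where $c_d$ is a homogeneous real Lie polynomial of degree $d$. Near $\bH=0$, the
Karcher equation \eqref{eq:karcher} thus becomes
$\Phi=\iota^*\bH+\sum_jw_j\sum_dc_d(\Phi,H_j)$. This determines the Taylor terms of
$\Phi$ at $0$ recursively. By induction, the term $\Phi^{(d)}$ of degree $d$
vanishes for even $d$. For odd $d$ it is a real Lie polynomial in
$H_1,\dots,H_m$ whose coefficients do not depend on $n$.

Let $d\ge3$ be odd. By the Jacobi identity, $D\Phi^{(d)}(\bH)[\bv]$ is a real
combination of words of length $d-1$ in $h_1,\dots,h_m$ applied to the $v_j$.
Taking adjoints reverses these words. The term of degree $d-1$ in
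$(\Gamma_\bH K)_j$ therefore has the form
\[
  \sum_{k=1}^mq_{jk}(h_1,\dots,h_m)\,h_kK ,
\]
where the $q_{jk}$ are real noncommutative polynomials, homogeneous of the odd
degree $d-2$ and independent of $n$. The term of degree $0$ is $K$.

We insert this into \eqref{eq:N}. The commutator with $(H_k+\eps u_k)\oplus H_k$
acts on upper right blocks by $S\mapsto h_kS+\eps u_kS$, and in particular sends
$I$ to $\eps u_k$. Hence the Taylor terms of $(N_\bH\bu)_j$ are
$-\ii\sum_kq_{jk}(h_1,\dots,h_m)u_k$. These are real combinations of words of odd
length in the operators $\ii h_1,\dots,\ii h_m$, applied to the $u_k$. Since the
$\ii h_k$ are skew-adjoint on $\Hn_n$, the Taylor terms of $N_\bH^*$ have the same
form.

Now let $\bH\in\fp^m$. Each $\ii h_k$ maps $\fp$ into $\ii\fk$ and $\ii\fk$ into
$\fp$. So $N_\bH^*$ maps $\fp^m$ into $(\ii\fk)^m$ when $\bH$ is small. By
analyticity on the vector space $\fp^m$, this holds for all $\bH\in\fp^m$. In
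\eqref{eq:Z} we then have $W_s(\bH)\in(\ii\fk)^m$. The invertible operator
$1-N_{s\bH}^*J_{s\bH}$ preserves $(\ii\fk)^m$, and so does its inverse. Thus
$Z_s(\bH)\in(\ii\fk)^m$ and $J_\bH Z_s(\bH)\in\fp^m$.

It follows that the flow \eqref{eq:flow} preserves $\fp^m$ in both time
directions. Along it, $\dot Q_jQ_j^{-1}\in\fk$, so that $Q_j(s)\in\mathsf K$.
\end{proof}

\section{Other operator means}\label{sec:other}

We first show that no further mean can be linearized.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If (b) holds, take $f(x)=x$, $f(x)=1/x$ or, by Theorem~\ref{thm:main},
$f(x)=\log x$.

Assume (a). In dimension one, $G(\mathbf a)=f^{-1}(\sum_jw_jf(a_j))$, and this is
homogeneous by (M2). For $c>0$, the continuous function $\psi(y)=f(cf^{-1}(y))$
therefore satisfies
\[
  \psi\bigl(w_1y+(1-w_1)z\bigr)=w_1\psi(y)+(1-w_1)\psi(z)
\]
on the range of $f$, so it is affine. Hence the scalar means generated by $f$ are
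homogeneous for all weights. By \cite[Theorems~83 and~84]{HLP}, $f$ is then an
affine function of $\log x$ or of $x^r$ with $r\ne0$. We may assume that $f$ is
one of these functions. Taking traces in (a) gives
\begin{equation}\label{eq:trace-identity}
  \Tr f(G(\bA))=\sum_jw_j\Tr f(A_j).
\end{equation}
For $f=\log$ this is (M4).

Let $f(x)=x^r$ with $r>0$, and let $v$ be a unit vector. Apply
\eqref{eq:trace-identity} to $S\bA S$ with $S=vv^*+\eps I$, use (M2), and let
$\eps\downarrow0$. We obtain
\begin{equation}\label{eq:vector-identity}
  v^*G(\bA)v=p_r\bigl(\bw;(v^*A_jv)_j\bigr).
\end{equation}
Take $A_1=\diag(a,b)$, $A_j=I$ for $j\ge2$, and $v=(1,1)/\sqrt2$. By (M3) and
\eqref{eq:vector-identity}, the function $g(a)=(w_1a^r+1-w_1)^{1/r}$ satisfies
$g(a)+g(b)=2g(\frac{a+b}2)$, so it is affine. Its derivative
$w_1(w_1+(1-w_1)a^{-r})^{1/r-1}$ is constant only for $r=1$. Then
\eqref{eq:vector-identity} says that $G$ is the arithmetic mean.

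If $r<0$, the operator mean $\bA\mapsto G(\bA^{-1})^{-1}$ satisfies
\eqref{eq:trace-identity} with the exponent $-r$. It is thus the arithmetic mean,
and $G$ is the harmonic mean.
\end{proof}

The inequalities for power means come from a trace bound and a determinant bound,
applied on the subspace of Fact~\ref{fact:horn}(c). This is the classical argument
for the necessity of Horn's inequalities, which Zhou \cite{Zhou} developed into a
general lifting principle.

\begin{proof}[Proof of Proposition~\ref{prop:power}]
Every operator mean satisfies
\begin{equation}\label{eq:compression}
  V^*G(\bA)V\le G(V^*\bA V)
\end{equation}
for isometries $V$. Indeed, in a block decomposition adapted to the range of $V$,
$A_j\le(1+\eps)(A_j)_{11}\oplus(1+\eps^{-1})(A_j)_{22}$ for every $\eps>0$. Apply
(M1)--(M3), take the upper left block, and let $\eps\downarrow0$.

Fix a Horn tuple and put $X:=P_r(\bw;\bA)$. Let $V$ be the isometry of
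Fact~\ref{fact:horn}(c) for $B_0=X$ and $B_j=A_j$. Put $C_j:=V^*A_jV$ and
$C_0:=P_r(\bw;(C_j)_{j=1}^m)$. By the choice of $V$ and \eqref{eq:compression},
\begin{equation}\label{eq:localized}
  \ld_{i_{0,l}}(X)\le\ld_l(C_0),\qquad
  \ld_l(C_j)\le\ld_{i_{j,l}}(A_j)\qquad(1\le l\le k,\ 1\le j\le m).
\end{equation}

For $r<0$, Tomamichel's determinant bound \cite[Theorem~1.1]{Tomamichel} states
that
\[
  \det C_0\le\prod_{l=1}^kp_r\bigl(\bw;(\ld_l(C_j))_{j=1}^m\bigr).
\]
Since $p_r$ is increasing in each argument, this and \eqref{eq:localized} give
\eqref{eq:power-horn}.

For $r>0$, put $D_j:=C_0^{-1/2}C_jC_0^{-1/2}$. The equation defining $C_0$ reads
$\sum_jw_jD_j^r=I$. The Araki--Lieb--Thirring inequality \cite{Araki} states that
$\Tr C^rD^r\le\Tr(C^{1/2}DC^{1/2})^r$ for $C,D\ge0$ and $0<r\le1$. Hence
\[
  \Tr C_0^r=\sum_jw_j\Tr C_0^rD_j^r\le\sum_jw_j\Tr C_j^r .
\]
With \eqref{eq:localized}, this yields \eqref{eq:additive-horn} for $B_0=X^r$ and
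$B_j=w_jA_j^r$. So \eqref{eq:power-orbit} holds for $r>0$ by
Fact~\ref{fact:horn}(a). For $r<0$, apply this case to
$P_r(\bw;\bA)^r=P_{-r}(\bw;\bA^{-1})^{-r}$.
\end{proof}

\end{document}
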